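\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\FC}{FC}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{A direct approach to $C^*$-uniqueness for groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
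A theorem of Austad and Ortega deduces $C^*$-uniqueness of $\ell^1(\G,\sigma)$ from that of the fibers of the interior of the isotropy. We replace their proof by a short direct argument, apart from one injectivity assertion which that proof does not justify. We establish the assertion for all elementary amenable fibers and, for locally constant cocycles, for all finitely presented fibers. This covers all of their examples, but not the theorem in its full stated generality.
\end{abstract}

\maketitle

\section{Introduction}

A Banach $*$-algebra is \emph{$C^*$-unique} if it carries exactly one $C^*$-norm. The systematic study of this property began with Barnes \cite{Barnes} and Boidol \cite{Boidol}. For a discrete group $\Gamma$, the algebra $\ell^1(\Gamma)$ is known to be $C^*$-unique when $\Gamma$ has polynomial growth \cite{BLSV}, and when it is metabelian or locally virtually polycyclic \cite{AR}. Leung and Ng \cite{LN} asked whether amenability is enough.

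Let $\G$ be a locally compact Hausdorff \'etale groupoid with a continuous $2$-cocycle $\sigma$, and let $H=\Iso(\G)^\circ$ be the interior of its isotropy. For second-countable $\G$, the main theorem of Austad and Ortega \cite[Theorem 3.1]{AO} is the following statement.
\begin{itemize}
\item[(AO)] \emph{If $\G$ has the $\sigma$-weak containment property and every $\ell^1(H_x,\sigma_x)$ is $C^*$-unique, then $\ell^1(\G,\sigma)$ is $C^*$-unique.}
\end{itemize}
Their proof uses Armstrong's uniqueness theorem (see \cite{Armstrong}), the bundle description of $C_0(X)$-algebras, an identification of Banach algebra quotients, and Cohen--Hewitt factorization. Austad and Raum \cite[Theorem D]{AR} state an extension to general twists, following the same strategy.

We avoid all of these tools. A $C^*$-norm $p$ dominates the reduced norm as soon as $|f(x)|\le p(f)$ for all units $x$, and a cut-off function transfers this inequality to a $C^*$-seminorm $p_x$ on the fiber $\ell^1(H_x,\sigma_x)$. If $p_x$ is a norm, then $C^*$-uniqueness of the fiber ends the proof.

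The proof in \cite{AO} also needs $p_x$ to be a norm, and the reason given there is circular; see Remark~\ref{rmk:gap}. (We have not checked how \cite{AR} treats this point, and we use no result from either paper.) \textbf{We have not been able to supply this step in general, so this note does not prove (AO) at full strength.} Nor do we know a counterexample. We prove the following, without assuming second countability.

\begin{thmx}[cf.\ Theorem~\ref{thm:main} and Example~\ref{ex:fp}]\label{thm:intro}
Suppose that $\G$ has the $\sigma$-weak containment property, and that each $x$ in a dense set of units satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] The algebra $\ell^1(H_x,\sigma_x)$ is $C^*$-unique, the group $H_x$ is finitely presented, and $\sigma$ is locally constant on $H^{(2)}$.
\item[(ii)] The group $H_x$ is elementary amenable.
\end{enumerate}
Then $\ell^1(\G,\sigma)$ is $C^*$-unique.
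\end{thmx}

In case (ii) the cocycle is arbitrary and $C^*$-uniqueness of the fiber is not assumed. In particular, the question of Leung and Ng has a positive answer for elementary amenable groups. We have not found this in the literature.

Section~\ref{sec:prelims} fixes notation and constructs $p_x$. Section~\ref{sec:main} contains the proof, with the origin of each ingredient indicated where it is used. Section~\ref{sec:examples} gives examples, including those of \cite{AO}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Groupoids, cocycles and convolution algebras}
Throughout, $\G$ is a locally compact Hausdorff \'etale groupoid with unit space $X$, range and source maps $r,s$, and a normalized continuous $2$-cocycle $\sigma\colon\G^{(2)}\to\T$. We put $\G_x=s^{-1}(x)$. The operations on $C_c(\G)$ are
\[
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}\sigma(\alpha,\beta)f(\alpha)g(\beta),
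\qquad
f^*(\gamma)=\overline{\sigma(\gamma^{-1},\gamma)f(\gamma^{-1})},
\]
and $\ell^1(\G,\sigma)$ is the completion in the norm
\[
\|f\|_I=\sup_{x\in X}\max\Big\{\sum_{s(\gamma)=x}|f(\gamma)|,\ \sum_{r(\gamma)=x}|f(\gamma)|\Big\}.
\]
As on any Banach $*$-algebra with isometric involution, every $C^*$-seminorm is dominated by the Banach norm. Left and right convolution by $h\in C_c(X)$ are pointwise multiplication by $h\circ r$ and $h\circ s$.

The regular representation $\lambda_x$ on $\ell^2(\G_x)$ satisfies
\begin{equation}\label{eq:regular}
\lambda_x(f)(g|_{\G_x})=(fg)|_{\G_x},\qquad \|g|_{\G_x}\|_2^2=(g^*g)(x)
\end{equation}
for $f,g\in C_c(\G)$. The reduced norm $\|f\|_r=\sup_x\|\lambda_x(f)\|$ is a $C^*$-norm on $\ell^1(\G,\sigma)$ and dominates the supremum norm. The \emph{$\sigma$-weak containment property} says that it is the largest $C^*$-norm.

\subsection{Fibers}
The interior $H$ of $\{\gamma:r(\gamma)=s(\gamma)\}$ is an open subgroupoid. Its fibers $H_x=H\cap\G_x$ are discrete groups. We write $e$ for the identity of any of them, and $\sigma_x$ for the restriction of $\sigma$ to $H_x$.

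Let $B$ be the closure of $C_c(H)$ in $\ell^1(\G,\sigma)$, and put $B_x=\ell^1(H_x,\sigma_x)$. The subalgebra $C_c(X)$ is central in $B$. Restriction $f\mapsto f_x=f|_{H_x}$ is a $*$-homomorphism $B\to B_x$ which maps $C_c(H)$ onto the finitely supported functions. For $f\in B$, the function $x\mapsto\|f_x\|_1$ is continuous, because counting measures form a Haar system on $H$, and its supremum is $\|f\|_I$. We write $\lambda$ for the regular representation of $B_x$, so that $|a(e)|\le\|\lambda(a)\|=\|a\|_r$.

Let $p$ be a $C^*$-norm on $\ell^1(\G,\sigma)$. Denote by $\Cut_x$ the set of $h\in C_c(X)$ with $0\le h\le1$ and $h=1$ near $x$. It is closed under products and square roots. For $h,k\in\Cut_x$ and $f,g\in B$, centrality gives
\begin{gather*}
p(hk(f+g))\le p(hf)+p(kg),\qquad p(hkfg)\le p(hf)\,p(kg),\\
p(h^2f^*f)=p(hf)^2.
\end{gather*}
Hence $f\mapsto\inf_{h\in\Cut_x}p(hf)$ is a $C^*$-seminorm on $B$. It is bounded by $\inf_h\|hf\|_I=\|f_x\|_1$, so it induces a $C^*$-seminorm $p_x$ on $B_x$ with
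\begin{equation}\label{eq:px}
p_x(f_x)=\inf_{h\in\Cut_x}p(hf)\le p(f),\qquad f\in B.
\end{equation}
For norms already known to dominate the reduced one, this construction appears in the work of Christensen and Neshveyev \cite[Theorem 1.8]{CN}.

\begin{defn}
A unit $x$ is \emph{liftable} if there are an open neighborhood $U$ of $x$ and $*$-homomorphisms $\theta_y\colon B_x\to B_y$, $y\in U$, with $\theta_x=\mathrm{id}$ and the following property. For all $h\in C_c(U)$ and $a\in B_x$, the function $h\otimes a$ with fibers $h(y)\theta_y(a)$ over $U$, and zero elsewhere, belongs to $B$.
\end{defn}

\begin{lemma}\label{lem:sections}
Let $L\le H_x$ be finitely presented. There are an open neighborhood $U$ of $x$ and homomorphisms $L\to H_y$, $g\mapsto g(y)$, for $y\in U$, such that each map $y\mapsto g(y)$ is continuous and $g(x)=g$.
\end{lemma}

\begin{proof}
Choose a continuous local section of $s\colon H\to X$ through each generator. A relator evaluated on these sections is a continuous section whose value at $x$ is a unit. Since $X$ is open in $H$, the finitely many relators all take unit values on a neighborhood of $x$.
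\end{proof}

Since $s$ is a local homeomorphism, each set $\{g(y):y\in U\}$ is an open bisection.

\subsection{Elementary amenable groups}\label{sec:elementary}
These form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. We use a variant of the hierarchies of Chou \cite{Chou} and Osin \cite{Osin}. Let $\E_0$ consist of the trivial group. For an ordinal $\alpha>0$, a group belongs to $\E_\alpha$ if each of its finitely generated subgroups $K$ has a normal subgroup $N\in\bigcup_{\beta<\alpha}\E_\beta$ with $K/N$ finite or cyclic.

Each $\E_\alpha$ is closed under subgroups and, by induction, under quotients. The union of the $\E_\alpha$ contains the finite and the cyclic groups. It is closed under directed unions (take $N=K$) and under extensions (induct on the level of the quotient). So it contains every elementary amenable group.

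We write $\FC(L)$ for the normal subgroup of elements of $L$ with finite conjugacy class. If $K\le L$, then $K\cap\FC(L)\subseteq\FC(K)$.

\section{$C^*$-uniqueness for twisted groupoid convolution algebras}\label{sec:main}

Fix a $C^*$-norm $p$ on $\ell^1(\G,\sigma)$. This section proves the following result.

\begin{thm}\label{thm:main}
Suppose that each $x$ in a dense subset of $X$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $B_x$ is $C^*$-unique and $p_x$ is a norm.
\item[(b)] $B_x$ is $C^*$-unique and $x$ is liftable.
\item[(c)] $H_x$ is elementary amenable.
\end{enumerate}
Then $p\ge\|\cdot\|_r$. In particular, if $\G$ has the $\sigma$-weak containment property and the units satisfying \textup{(b)} or \textup{(c)} are dense, then $\ell^1(\G,\sigma)$ is $C^*$-unique.
\end{thm}

Call a subgroup $L\le H_x$ \emph{visible} if $|a(e)|\le p_x(a)$ for every $a\in B_x$ with finite support in $L$. A subgroup is visible as soon as its finitely generated subgroups are.

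The next proposition is the entire passage from the fibers to $\G$. It uses the compression familiar from the uniqueness theorems of \cite{BNRSW,Armstrong}.

\begin{prop}\label{prop:reduction}
If $H_x$ is visible for a dense set of units $x$, then $p\ge\|\cdot\|_r$.
\end{prop}

\begin{proof}
Let $f\in C_c(\G)$, and cover $\supp f$ by open bisections $W_1,\dots,W_n$. Any nonempty open $U\subseteq X$ can be shrunk to a nonempty open set with $UW_iU\subseteq H$ for all $i$. Indeed, if the open set $UW_iU$ is not contained in $H$, it contains some $\gamma$ with $r(\gamma)\ne s(\gamma)$. Replacing $U$ by a small enough neighborhood of $s(\gamma)$ then makes $UW_iU$ empty. We do this for each $i$ in turn.

Choose $x\in U$ with $H_x$ visible, and $h\in\Cut_x$ supported in $U$. Then $hfh\in C_c(H)$, so
\[
|f(x)|=|(hfh)(x)|\le p_x\big((hfh)_x\big)\le p(hfh)\le p(f).
\]
Thus $|f(x)|\le p(f)$ on a dense subset of $X$, and by continuity on all of $X$.

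Evaluation at any unit $x$ therefore extends to the $p$-completion of $C_c(\G)$, and it is positive there by \eqref{eq:regular}. Consequently
\[
(g^*f^*fg)(x)\le p(f)^2\,(g^*g)(x),\qquad f,g\in C_c(\G).
\]
By \eqref{eq:regular} this says that $\|\lambda_x(f)\|\le p(f)$. The inequality extends to $\ell^1(\G,\sigma)$ by density.
\end{proof}

This is all that case (a) requires. For case (b) we replace $p_x$ by a supremum over a neighborhood, which is automatically a norm.

\begin{lemma}\label{lem:liftable}
If $x$ is liftable and $B_x$ is $C^*$-unique, then $H_x$ is visible.
\end{lemma}

\begin{proof}
Otherwise $p_x(b)<\|b\|_r$ for some $b\in B_x$. By \eqref{eq:px} there is $k\in\Cut_x$, supported in $U$, with $p(k\otimes b)<\|b\|_r$. Let $V$ be an open neighborhood of $x$ on which $k=1$, and put
\[
q(a)=\sup\{p(h\otimes a):h\in C_c(V),\ 0\le h\le1\},\qquad a\in B_x.
\]
Since $h\otimes a=h(k\otimes a)$, we have $q(a)\le p(k\otimes a)$. The identities $(h\otimes a)(h\otimes a')=h^2\otimes aa'$ and $(h\otimes a)^*=h\otimes a^*$ show that $q$ is a $C^*$-seminorm. It is a norm, because $h\otimes a\ne0$ when $h(x)\neq0$ and $a\ne0$. As $q(b)<\|b\|_r$, this contradicts $C^*$-uniqueness.
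\end{proof}

For case (c) we start from virtually abelian subgroups. The tool is Dixmier's functional calculus \cite{Dixmier}, used for the same purpose in \cite{BLSV,Flores}. What matters here is that its estimate is uniform over nearby fibers, whatever the cocycle.

\begin{lemma}\label{lem:abelian}
Every finitely generated virtually abelian subgroup $L\le H_x$ is visible.
\end{lemma}

\begin{proof}
Otherwise there is $a$ with finite support in $L$ and $p_x(a)<\rho:=\|a\|_r$. Passing to $a^*a$, we may assume that $a=a^*$ and that $\rho$ lies in the spectrum of $\lambda(a)$. Let $S\subseteq L$ be a finite symmetric set containing $e$ and $\supp a$.

Since $L$ is finitely presented, Lemma~\ref{lem:sections} applies. Extend $a$ along its sections to $f\in C_c(H)$, so that $f_x=a$, $\supp f_y\subseteq S(y)$ for $y\in U$, and $f_y=0$ for $y\notin U$. Taking the self-adjoint part and multiplying by an element of $\Cut_x$, we arrange that $f=f^*$ and $p(f)<\rho$.

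For $t\in\R$ put $u(t)=\sum_{k\ge1}(itf)^k/k!\in B$ and $n=\lceil 6|t|\,\|f\|_I\rceil$. The element $\delta_e+u(t)_y$ is unitary in $B_y$, so it has $\ell^2$-norm $1$, and $\|u(t)_y\|_2\le2$. Outside $S(y)^n$ only the terms with $k>n$ contribute, and the $k$th of these has norm at most $(3|t|\,\|f\|_I/k)^k\le2^{-k}$. The Cauchy--Schwarz inequality on $S(y)^n$ now gives
\[
\|u(t)\|_I\le 2|S^n|^{1/2}+1.
\]
As $L$ has polynomial growth, this is bounded by a polynomial in $|t|$.

Choose $\varphi\in C_c^\infty(\R)$ vanishing on $[-p(f),p(f)]$ with $\varphi(\rho)=1$. Write $\varphi(\xi)=\int\psi(t)\exp(it\xi)\,dt$ with $\psi$ a Schwartz function, and note that $\int\psi=\varphi(0)=0$. The integral $b=\int\psi(t)u(t)\,dt$ converges in $B$, and every $*$-homomorphism $\pi$ from $B$ to a $C^*$-algebra sends $b$ to $\varphi(\pi(f))$. Hence $p(b)=0$, whereas $\lambda(b_x)=\varphi(\lambda(a))\ne0$. This is impossible, since $p$ is a norm.
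\end{proof}

Next we pass from a normal subgroup to a larger group. The argument is the classical one by which traces vanish on infinite conjugacy classes; compare the relative Kleppner condition of B\'edos and Omland \cite{BO}.

\begin{lemma}\label{lem:normal}
Let $L\le H_x$, and let $N$ be a visible amenable normal subgroup of $L$. If every element of $L\setminus N$ has infinitely many $N$-conjugates, then $L$ is visible.
\end{lemma}

\begin{proof}
Let $Q$ be the Hausdorff completion of $(B_x,p_x)$, and let $v_g\in Q$ be the unitary image of $\delta_g$. By visibility of $N$ and the Hahn--Banach theorem, $Q$ has a state that vanishes on $v_n$ for all $n\in N\setminus\{e\}$. Such states form a weak$^*$ compact convex set, on which $N$ acts through conjugation by the $v_n$. By amenability there is a fixed point $\omega$.

Let $g\in L\setminus N$, and let $g_1,g_2,\dots$ be distinct $N$-conjugates of $g$. They all lie in $gN$, so the $v_{g_j}$ are orthonormal for the form $\langle v,w\rangle=\omega(w^*v)$. Bessel's inequality gives $\sum_j|\omega(v_{g_j})|^2\le1$. By invariance every term equals $|\omega(v_g)|^2$, so $\omega(v_g)=0$. Therefore $|a(e)|=|\omega(\sum_g a(g)v_g)|\le p_x(a)$ for all $a$ with finite support in $L$.
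\end{proof}

\begin{prop}\label{prop:elementary}
If $H_x$ is elementary amenable, then it is visible.
\end{prop}

\begin{proof}
We show by induction on $\alpha$ that every $L\le H_x$ with $L/\FC(L)\in\E_\alpha$ is visible. This condition passes to subgroups by Section~\ref{sec:elementary}, so we may assume that $L$ is finitely generated.

If $\alpha=0$, each generator has a centralizer of finite index. The center of $L$ then has finite index, and Lemma~\ref{lem:abelian} applies.

If $\alpha>0$, there is a normal subgroup $N\supseteq\FC(L)$ with $L/N$ finite or cyclic and $N/\FC(L)\in\E_\beta$ for some $\beta<\alpha$. Since $\FC(L)\subseteq\FC(N)$, the group $N$ is visible by induction. Let $g\in L\setminus N$. Its conjugacy class in $L$ is infinite, and $N\langle g\rangle$ has finite index in $L$. So $g$ has infinitely many conjugates under $N\langle g\rangle$, and these are exactly its $N$-conjugates. Lemma~\ref{lem:normal} shows that $L$ is visible.
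\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), $p_x$ is the reduced norm of $B_x$, so $H_x$ is visible. In cases (b) and (c) it is visible by Lemma~\ref{lem:liftable} and Proposition~\ref{prop:elementary}. Proposition~\ref{prop:reduction} gives $p\ge\|\cdot\|_r$, and weak containment gives the reverse inequality. The last assertion follows because (b) and (c) do not involve $p$.
\end{proof}

\begin{rmk}[The step that remains]\label{rmk:gap}
By case (a), statement (AO) would follow if its hypotheses forced $p_x$ to be a norm for every $p$ and $x$. Conversely, (AO) implies this, since $p=\|\cdot\|_r$ gives $p_x(a)\ge\|a\|_\infty$ by \eqref{eq:px}.

In the proof of \cite[Theorem 3.1]{AO}, this is the assertion that the map $\Psi_x$ is injective, for $\|\Psi_x(a)\|=p_x(a)$. If $p_x(f_x)=0$, that proof factors $f=hF$, where $h\in C_0(X)$ vanishes at $x$ and $F$ lies in the $p$-completion of $B$. It concludes that $f_x=0$. But the factorization only shows that $f$ vanishes in the $C^*$-algebraic fiber, which was the assumption. To restrict $F$ to the group $H_x$, one needs evaluation at points of $H_x$ to be $p$-continuous, and this is what has to be proved.

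The inference does fail for general fields of Banach $*$-algebras. Let $A=\ell^1(\Z,2^{|n|})$, whose elements have Fourier series $\hat a$ analytic near $\T$. On $C([0,1],A)$ put
\[
p(f)=\sup_{0\le t\le y\le1}\big|\widehat{f_y}(\exp(it))\big|.
\]
This is a $C^*$-norm by the identity theorem, and the same factorization is available. Yet $p_0(a)=|\hat a(1)|$ is not a norm. This example refutes the inference only: it is not a groupoid algebra, and $A$ is not $C^*$-unique.

By Theorem~\ref{thm:main}, a counterexample to (AO) would need a nonempty open set of units, none of which is liftable or has an elementary amenable fiber.
\end{rmk}

\section{Examples}\label{sec:examples}

Isolated units are liftable, as are units near which $(H,\sigma)$ is a constant bundle. The first example gives a further class and completes the proof of Theorem~\ref{thm:intro}.

\begin{exmp}[Finitely presented fibers]\label{ex:fp}
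Suppose that $H_x=\langle S\mid R\rangle$ is finitely presented and that $\sigma$ is locally constant on $H^{(2)}$, for instance trivial. We check that $x$ is liftable.

Take the sections of Lemma~\ref{lem:sections}. A relator $w\in R$, evaluated on the unitaries $\delta_{g(y)}$, $g\in S$, gives a scalar $c_w(y)\in\T$. This scalar is locally constant in $y$, so after shrinking $U$ every $c_w$ is constant. The group $\{z\delta_g:z\in\T,\ g\in H_x\}$ is the quotient of $\T\times F(S)$ by the relations $w=c_w(x)$, where $F(S)$ is the free group on $S$. Hence the assignment $\delta_g\mapsto\delta_{g(y)}$, $g\in S$, extends to a contractive $*$-homomorphism $\theta_y\colon B_x\to B_y$.

For every $g\in H_x$ we have $\theta_y(\delta_g)=z_g(y)\delta_{g(y)}$ with $z_g\colon U\to\T$ continuous. Thus $h\otimes\delta_g\in C_c(H)$ has norm $\|h\|_\infty$, and $h\otimes a=\sum_g a(g)\,h\otimes\delta_g$ belongs to $B$.
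\end{exmp}

\begin{exmp}[The groupoids of \cite{AO}]
In the groupoid examples of \cite[Section 4]{AO}, twisted or not, the fibers exhibited are trivial, metabelian, or locally of polynomial growth. All of these are elementary amenable, the last by Gromov's theorem that finitely generated groups of polynomial growth are virtually nilpotent \cite{Gromov}. Given $\sigma$-weak containment, Theorem~\ref{thm:intro} therefore applies to them, with any continuous cocycle.
\end{exmp}

\begin{exmp}[Groups and wreath products]
An amenable discrete group has the $\sigma$-weak containment property for every $\sigma$. Taking $X$ to be a point, we find that $\ell^1(\Gamma,\sigma)$ is $C^*$-unique for every elementary amenable group $\Gamma$ and every $\sigma$.

The same holds for $\Gamma=A\wr K$, where $A$ is nontrivial and elementary amenable and $K$ is any infinite amenable group. Indeed, $N=\bigoplus_KA$ is visible by the proof of Proposition~\ref{prop:elementary}. Let $g=nk$ with $n\in N$ and $e\ne k\in K$. If $t\in K$ lies outside the support of $n$, conjugating $g$ by a nontrivial element of the $t$th copy of $A$ gives an element whose $N$-component is nontrivial at $t$. So $g$ has infinitely many $N$-conjugates, and Lemma~\ref{lem:normal} and Proposition~\ref{prop:reduction} apply. The wreath product example of \cite{AO} has $A$ finite abelian and $\sigma=1$.
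\end{exmp}

\end{document}
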